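\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\CT}{\widetilde{C}}
\newcommand{\JT}{\widetilde{J}}
\newcommand{\THT}{\widetilde{\Theta}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CX}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Riemann Singularity Theorem for Prym Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casalaina-Martin, completing work of Mumford and of Smith and Varley, found
the multiplicity of the Prym theta divisor at each of its points. This paper
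gives a short proof of his theorem, in which the analysis of second order
obstructions is replaced by reading off one coefficient of a determinant.
The same determinant gives the criterion of Smith and Varley, and describes
the tangent cone along a general secant plane of the Prym canonical curve.
\end{abstract}

\section*{Introduction}

When a principally polarized abelian variety is built from a curve, one hopes
to see the singularities of its theta divisor in the linear series on that
curve. The model is Riemann's singularity theorem: on a Jacobian, the theta
divisor has multiplicity $h^0(L)$ at the point given by a line bundle $L$.
We consider the corresponding statement for Prym varieties over the complex
numbers.

Let $C$ be a smooth projective curve of genus $g$, and let $\pi:\CT\to C$ be a
connected \'etale double cover with involution $\tau$. Write $\THT$ for the
theta divisor of $\JT=\Pic^{2g-2}(\CT)$. The Prym variety and its theta
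divisor $\Xi$ are given by
\[
P=\{L\in\JT \mid \Nm L\cong\omega_C,\ h^0(L)\text{ even}\},
\qquad \THT|_P=2\,\Xi .
\]
By a \emph{decomposition} $(M,B)$ of a line bundle $L$ on $\CT$ we mean an
isomorphism $L\cong\pi^*M\otimes\OO_{\CT}(B)$, where $M$ is a line bundle on
$C$, and $B\ge0$ is a divisor on $\CT$ with $B\cap\tau B=\emptyset$.

Mumford \cite{mum} noted that $\mult_L\Xi\ge h^0(L)/2$, and found when the
inequality is strict in the case $h^0(L)=2$. Smith and Varley did so for all
values of $h^0(L)$. In their statement, $C_L$ denotes the tangent cone at $L$.

\begin{main}[Smith--Varley \cite{sv}]\label{teo1}
For $L\in\Xi$, these conditions are equivalent:
\begin{itemize}
\item[\textnormal{(a)}] $T_LP\subseteq C_L\THT$;
\item[\textnormal{(b)}] $\mult_L\Xi>h^0(L)/2$;
\item[\textnormal{(c)}] $L$ has a decomposition $(M,B)$ with
$h^0(M)>h^0(L)/2$.
\end{itemize}
When they hold, $L$ determines $M$ and $B$, and $h^0(\OO_{\CT}(B))=1$.
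\end{main}

The multiplicity at these points was conjectured by Casalaina-Martin and
Friedman, who proved the case $h^0(M)=h^0(L)$, and also by Smith and Varley
(see \cite[Section 2]{cmf}). The general case is the main theorem of
\cite{casa}.

\begin{main}[Casalaina-Martin \cite{casa}]\label{teo2}
If $L\in\Xi$ has a decomposition $(M,B)$ with $h^0(M)>h^0(L)/2$, then
$\mult_L\Xi=h^0(M)$.
\end{main}

The difficult half is the upper bound. In \cite{casa} it is proved by
deforming $L$ along an arc in $P$, computing the \v{C}ech obstructions to
lifting sections to first and second order, and showing by two general
position arguments that no nonzero section lifts to second order.

Our proof uses the same family of line bundles, but it finds the equation of
$\Xi$ on the whole family at once, and no section has to be lifted. Let
$h^0(L)=2n$, let $p_1,\dots,p_n$ be general points of $\CT$, and let
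$s_1,\dots,s_n$ be a basis of the sections of $L$ vanishing at
$\tau p_1,\dots,\tau p_n$. Let $x_i$ move near $p_i$, with local coordinate
$z_i$. Two exact sequences show that on the family
$L(\sum (p_i-x_i+\tau x_i-\tau p_i))$ the divisor $\Xi$ has the equation
\begin{equation}\label{eqintro}
z_1\cdots z_n\,\det\big(s_j(x_i)\big)=0 .
\end{equation}
For $e=h^0(M)-n$, a few lines then show that the monomial $z_1\cdots z_e$
occurs in the determinant. Hence $\mult_L\Xi\le n+e=h^0(M)$.

Several ingredients come from earlier work. The family is that of \cite{cmf}
and \cite{casa}. The lower bound, and the idea of its proof, are due to Smith
and Varley (see \cite{sv}, and \cite[Theorem 2.3]{cmf} with the remark
following it). Lemmas \ref{leminv} and \ref{lemconv} are compact forms of
results in \cite[Section 2.1]{casa}, and the uniqueness argument in Theorem
\ref{teo1} is the one given there, following \cite{sv}. To reach
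\eqref{eqintro} we twist $L$ by divisors $p-\tau p$, a device of Mumford's
\cite{mumth}, and apply Proposition \ref{prodet}. That proposition is the case
$y_i=\tau x_i$ of a classical factorization of
$\theta(N(\sum y_i-\sum x_i))$ into two determinants (cf.\ Fay \cite{fay},
and \cite[Section 3]{matone} for theta characteristics). For $n=1$ it is Jacobi
inversion for Prym varieties (cf.\ \cite[Lemma 3.2]{nar}). What this paper
adds is the observation that the factorization, applied to a twist of $L$ with
half as many sections, computes the multiplicity.

All of these ingredients are proved below, so the only outside inputs are the
standard facts in Section \ref{secpre}. In particular we do not use the
Pfaffian equations for $\Xi$ constructed in \cite{svpf}, a paper we know
through the account in \cite[Section 2.1]{survey}.

Section 1 establishes the lower bound and equation \eqref{eqintro}, and
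Section 2 contains two lemmas on general points. Theorems \ref{teo1} and
\ref{teo2} are proved in Sections 3 and 4, which are independent of each
other. Section 5 deduces the theorem of \cite{casa} on secant varieties, and
shows that $C_L\Xi$ is reduced whenever $\mult_L\Xi<h^0(L)$.

\section{Theta Divisors}

\subsection{Preliminaries}\label{secpre}

Let $R=\CX[[t]]$. A subscript $R$ denotes base change from $\CX$ to $R$, and
an \emph{arc} is a morphism from $\Spec R$.

Locally, $\THT$ is defined by the determinant of a square matrix presenting
the first direct image of a Poincar\'e bundle. We use the following standard
facts about this equation, which hold on every Jacobian
(see \cite{kempf}, or \cite[Chapters IV and VI]{acgh}).

\begin{teo}\label{teojac}
\textnormal{(a)} If an arc in $\JT$ is given by a line bundle $\mathcal N$ on
$\CT_R$, then the order of $\THT$ along the arc is the length of the
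$R$-module $H^1(\mathcal N)$.

\textnormal{(b)} Let $L\in\THT$, and let $u_1,\dots,u_r$ and $w_1,\dots,w_r$
be bases of $H^0(L)$ and $H^0(\omega_{\CT}\otimes L^{-1})$. Near $L$, the
divisor $\THT$ has an equation $\det(f_{ij})_{1\le i,j\le r}$, where $f_{ij}$
vanishes at $L$ and has differential
$u_iw_j\in H^0(\omega_{\CT})=T_L^*\JT$ there.

\textnormal{(c)} $\mult_L\THT=h^0(L)$.
\end{teo}

From \cite{mum} we take the basic description of $P$. It is one of the two
connected components of $\Nm^{-1}(\omega_C)$, it is smooth, its tangent space
at any point is the annihilator of $\pi^*H^0(\omega_C)$, and $\THT|_P=2\,\Xi$.
Note also that if $\Nm N\cong\omega_C$, then pulling back to $\CT$ gives
\begin{equation}\label{eqdual}
\omega_{\CT}\otimes N^{-1}\cong\tau^*N .
\end{equation}

Given a decomposition $(M,B)$ of $L$, we regard the sections of $L$ as rational
sections of $\pi^*M$ with poles bounded by $B$. Pullback then makes $H^0(M)$ a
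subspace of $H^0(L)$.

\subsection{The lower bound}

\begin{pro}[Smith--Varley]\label{prolow}
Let $L\in\Xi$ with $h^0(L)=2n$. Then $\mult_L\Xi\ge n$, and
$\mult_L\Xi\ge h^0(M)$ for every decomposition $(M,B)$ of $L$.
\end{pro}

\begin{proof}
By Theorem \ref{teojac}(b), $2\mult_L\Xi$ is the order at $L$ of
$\det(f_{ij})|_P$, and this is at least $2n$.

Let $(M,B)$ be a decomposition, and put $m=h^0(M)$. Taking norms gives
$\omega_C\cong M^2(\pi_*B)$, and the pullback of this isomorphism identifies
$\omega_{\CT}\otimes L^{-1}$ with $\pi^*M(\tau B)$. Choose both bases in
Theorem \ref{teojac}(b) to begin with a basis of $H^0(M)$. For $i,j\le m$, the
form $u_iw_j$ is then pulled back from $C$, so $f_{ij}|_P$ has order at least
two. Each term of the determinant is a product of $2n$ entries, of which at
least $m-(2n-m)$ lie in this $m\times m$ block. Its order on $P$ is therefore
at least $2n+(2m-2n)=2m$.
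\end{proof}

\subsection{The equation of $\Xi$ on a product of curves}

Let $U\subseteq\CT^n$ be the open set of points $x=(x_1,\dots,x_n)$ for which
$\pi(x_1),\dots,\pi(x_n)$ are distinct. For $x\in U$ we write $X=\sum x_i$.
The divisors $X$ and $\tau X$ are reduced and disjoint.

\begin{pro}\label{prodet}
Suppose $\Nm N\cong\omega_C$ and $h^0(N)=n$, and let
$\sigma_1,\dots,\sigma_n$ be a basis of $H^0(N)$. Define $\phi:U\to\JT$ by
$\phi(x)=N(\tau X-X)$. Then
\[
\phi^*\THT=2\,\dv\det\big(\sigma_j(x_i)\big).
\]
\end{pro}

\begin{proof}
The determinant is not identically zero, since the $\sigma_j$ are independent.
It is enough to show that the two sides have the same order along every arc in
$U$ on which the determinant is not identically zero. Indeed, this shows that
$\phi(U)\not\subseteq\THT$, and the coefficient of a prime divisor can then be
read off on an arc transverse to it at a general point.

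Such an arc gives disjoint divisors $X$ and $\tau X$ on $\CT_R$. The evaluation
map
\[
H^0(N)\otimes R\longrightarrow H^0(N_R|_X)\cong R^n
\]
has matrix $A=(\sigma_j(x_i))$, with $\det A\ne0$. Consider the exact sequence
\begin{multline*}
0\to H^0(N)\otimes R\to H^0(N_R(\tau X))\to H^0(N_R(\tau X)|_{\tau X})\\
\xrightarrow{\ \partial\ } H^1(N)\otimes R\to H^1(N_R(\tau X))\to0 .
\end{multline*}
By Serre duality, $\partial$ is the transpose of the map evaluating sections
of $\omega_{\CT}\otimes N^{-1}\cong\tau^*N$ on $\tau X$. Since
$(\tau^*\sigma_j)(\tau x_i)=\sigma_j(x_i)$, the matrix of $\partial$ in
suitable bases is $A^T$. In particular $\partial$ is injective, so
\[
H^0(N_R(\tau X))=H^0(N)\otimes R,\qquad H^1(N_R(\tau X))\cong\coker A^T .
\]
The cohomology sequence of
$0\to N_R(\tau X-X)\to N_R(\tau X)\to N_R|_X\to0$ now gives
\[
0\to\coker A\to H^1(N_R(\tau X-X))\to\coker A^T\to0 .
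\]
Both cokernels have length $\ord_t\det A$, and Theorem \ref{teojac}(a)
finishes the proof.
\end{proof}

Now let $L\in\Xi$ with $h^0(L)=2n$. Choose $p=(p_1,\dots,p_n)\in U$, put
$Z=\sum p_i$, and assume that
\[
V=H^0(L(-\tau Z))\subseteq H^0(L)
\]
has dimension $n$, as it does for general $p$. Near each $p_i$, fix a
coordinate $z_i$ centered at $p_i$ and a trivialization of $L$. A section $s$
of $L$ then becomes a function $s(z_i)$ near $p_i$, whose value and derivative
at $p_i$ we denote by $s(p_i)$ and $s'(p_i)$. For a basis $s_1,\dots,s_n$ of
$V$, set
\[
\Delta(z_1,\dots,z_n)=\det\big(s_j(z_i)\big)_{1\le i,j\le n}.
\]

\begin{cor}\label{corup}
The map $\phi(x)=L(Z-X+\tau X-\tau Z)$ sends $U$ into $P$ and $p$ to $L$, and
$\phi^*\Xi$ has the local equation $z_1\cdots z_n\Delta$ at $p$. Consequently
\[
\mult_L\Xi\le n+\ord_0\Delta .
\]
\end{cor}

\begin{proof}
The set $\phi(U)$ is connected, lies in $\Nm^{-1}(\omega_C)$, and contains
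$\phi(p)=L$. So it lies in $P$.

By Riemann--Roch and \eqref{eqdual}, $h^0(L(Z))=n+h^0(L(-\tau Z))=2n$, and
hence $H^0(L(Z))=H^0(L)$. Imposing vanishing on $\tau Z$, we see that the line
bundle $N=L(Z-\tau Z)$ has $H^0(N)=V$. Thus Proposition \ref{prodet} applies
to $N$. Near $p_i$, a generator of $N$ is $1/z_i$ times a generator of $L$, so
as a section of $N$, $s_j$ is given by the function $z_is_j(z_i)$. Therefore
$2\phi^*\Xi=\phi^*\THT$ has the local equation $(z_1\cdots z_n\Delta)^2$.
The inequality holds because pulling back a function cannot lower its order of
vanishing.
\end{proof}

\section{Linear Systems}

\subsection{Conditions imposed by general points}

\begin{lem}\label{lemgen}
Let $W$ be a finite dimensional space of rational sections of a line bundle on
a smooth connected curve. Let $c_1,\dots,c_k\in\{1,2\}$ with
$\sum c_i\le\dim W$. For general points $y_1,\dots,y_k$, the sections in $W$
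vanishing on $\sum c_iy_i$ form a subspace of codimension $\sum c_i$.
\end{lem}

\begin{proof}
The conclusion is an open condition on the points, so by induction we may take
$k=1$. For $c_1=1$, a nonzero section does not vanish at a general point. For
$c_1=2$, note also that the ratio of two independent sections is nonconstant,
so its derivative at a general point is not zero.
\end{proof}

\subsection{Invariant sections on a double cover}

\begin{lem}\label{leminv}
Let $(M,B)$ be a decomposition of a line bundle $L$ on $\CT$, and let
$k=h^0(L)-h^0(M)$.

\textnormal{(a)} A section $s\in H^0(L)$ lies in $H^0(M)$ if and only if
$s=\tau^*s$ as rational sections of $\pi^*M$.

\textnormal{(b)} For general $p_1,\dots,p_k\in\CT$, every section of $L$
vanishing at all the points $p_i$ and $\tau p_i$ lies in $H^0(M)$.
\end{lem}

\begin{proof}
(a) If $s=\tau^*s$, the poles of $s$ lie in $B\cap\tau B=\emptyset$. So $s$ is
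a regular invariant section of $\pi^*M$, and it descends to $C$. The converse
is clear.

(b) By (a), the space $W=\{s-\tau^*s\mid s\in H^0(L)\}$ has dimension $k$. By
Lemma \ref{lemgen}, no nonzero element of $W$ vanishes at all the $p_i$. If
$s$ vanishes at all the $p_i$ and $\tau p_i$, then $s-\tau^*s$ vanishes at all
the $p_i$, and so $s=\tau^*s$.
\end{proof}

\section{Proof of Theorem \ref{teo1}}

\subsection{Fibers imposing independent conditions}

\begin{lem}\label{lemconv}
Let $L$ be a line bundle of any degree on $\CT$ with $h^0(L)=2n$. Suppose that
$h^0(M)\le n$ for every decomposition $(M,B)$ of $L$. Then
$H^0(L(-\pi^*D))=0$ for a general effective divisor $D$ of degree $n$ on $C$.
\end{lem}

\begin{proof}
By semicontinuity it is enough to find one such $D$. We use induction on $n$,
the case $n=0$ being trivial. If some decomposition has $h^0(M)=n$, then
Lemmas \ref{leminv}(b) and \ref{lemgen} give
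$H^0(L(-\pi^*D))=H^0(M(-D))=0$ for general $D$.

Suppose instead that every decomposition has $h^0(M)\le n-1$. Take a nonzero
section $s_0$ of $L$, and write its divisor as $\pi^*E+B$, with $E,B\ge0$ and
$B\cap\tau B=\emptyset$. This gives a decomposition with $M=\OO_C(E)$, for
which $s_0$ is invariant. Since $h^0(M)<2n$, some section $s$ of $L$ is not
invariant. For general $q\in C$, the values of $s_0$ at the two points over
$q$ are equal and nonzero, while those of $s$ differ. Hence $L'=L(-\pi^*q)$ has
$h^0(L')=2n-2$. Any decomposition $(M',B')$ of $L'$ gives the decomposition
$(M'(q),B')$ of $L$, so $h^0(M')\le n-1$. By induction $H^0(L'(-\pi^*D'))=0$
for some $D'\ge0$ of degree $n-1$, and we take $D=q+D'$.
\end{proof}

\subsection{Proof of the theorem}

Let $h^0(L)=2n$.

(a) $\Leftrightarrow$ (b). By Theorem \ref{teojac}(c), the leading form of an
equation of $\THT$ at $L$ has degree $2n$. It vanishes on $T_LP$ exactly when
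$\THT|_P=2\,\Xi$ has multiplicity greater than $2n$.

(c) $\Rightarrow$ (b). This follows from Proposition \ref{prolow}.

(b) $\Rightarrow$ (c). If (c) fails, Lemma \ref{lemconv} gives
$H^0(L(-Z-\tau Z))=0$ for general $p\in U$. This says that $\Delta(0)\ne0$,
and so $\mult_L\Xi\le n$ by Corollary \ref{corup}.

Finally, let $(M,B)$ and $(M',B')$ both be as in (c). The subspaces $H^0(M)$
and $H^0(M')$ of $H^0(L)$ have dimension greater than $n$, so they share a
nonzero section. Its divisor is $\pi^*E+B=\pi^*E'+B'$, with $E\in|M|$ and
$E'\in|M'|$. Both $\pi^*E$ and $\pi^*E'$ are the largest invariant part of
this divisor. Hence $M\cong M'$ and $B=B'$. Since $B\cap\tau B=\emptyset$ is an
open condition, $(M,B'')$ is also as in (c) for general $B''\in|B|$. Thus
$B''=B$, and $h^0(\OO_{\CT}(B))=1$. \qed

\section{Proof of Theorem \ref{teo2}}\label{secmain}

Write $h^0(L)=2n$ and $h^0(M)=n+e$, so that $0<e\le n$. By Proposition
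\ref{prolow} and Corollary \ref{corup},
\[
n+e\le\mult_L\Xi\le n+\ord_0\Delta .
\]
It therefore suffices to show that, for general $p\in U$, the monomial
$z_1\cdots z_e$ occurs in $\Delta$.

Let $q_i=\pi(p_i)$. For general $p$, the points $q_i$ lie outside $\pi(B)$, the
space $V$ has dimension $n$, and
\begin{itemize}
\item[(i)] a section of $L$ vanishing at $p_i$ and $\tau p_i$ for all $i>e$
lies in $H^0(M)$;
\item[(ii)] $H^0(M(-2q_1-\dots-2q_e-q_{e+1}-\dots-q_n))=0$.
\end{itemize}
Here (i) is Lemma \ref{leminv}(b), since $h^0(L)-h^0(M)=n-e$, and (ii) is
Lemma \ref{lemgen}, since $h^0(M)=n+e$.

The $i$-th row of the matrix $(s_j(z_i))$ depends only on $z_i$. So the
coefficient of $z_1\cdots z_e$ in $\Delta$ is the determinant of the linear map
\[
V\longrightarrow\CX^n,\qquad
s\longmapsto\big(s'(p_1),\dots,s'(p_e),\,s(p_{e+1}),\dots,s(p_n)\big).
\]
Let $s$ be in the kernel. As an element of $V$, it vanishes at every
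$\tau p_i$. It also vanishes at $p_i$ for $i>e$, so by (i) we have $s=\pi^*u$
for some $u\in H^0(M)$. From $s(\tau p_i)=0$ we get $u(q_i)=0$ for all $i$. For
$i\le e$, the condition $s'(p_i)=0$ then says that $u$ vanishes twice at $q_i$,
because $\pi$ is \'etale. By (ii), $u=0$. The map is therefore injective, and
its determinant is not zero. \qed

\section{The Prym Canonical Map}

\subsection{Secant planes and tangent cones}

Let $L\in\Xi$, and write $h^0(L)=2n$ and $\mult_L\Xi=n+e$, so that
$0\le e\le n$. Let $F$ be the form of degree $n+e$ on $T_LP$ defining
$C_L\Xi$. The anti-invariant differentials on $\CT$ make up $T_L^*P$, and they
define the Prym canonical map $\Psi:C\dashrightarrow\mathbb P(T_LP)$.

For general $p\in U$, let $v_i=d\phi_p(\partial/\partial z_i)\in T_LP$. An
anti-invariant differential equal to $f(z_i)\,dz_i$ near $p_i$ takes the value
$-2f(0)$ on $v_i$. Hence $v_i$ represents the point $\Psi(q_i)$, where
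$q_i=\pi(p_i)$.

\begin{pro}\label{procone}
For general $p\in U$, there are nonzero constants $c_I$, indexed by the
subsets $I\subseteq\{1,\dots,n\}$ with $e$ elements, such that
\[
F(z_1v_1+\dots+z_nv_n)=z_1\cdots z_n\sum_{|I|=e}c_I\prod_{i\in I}z_i .
\]
\end{pro}

\begin{proof}
Sections 3 and 4 show that $\ord_0\Delta=e$. Let $\Delta_e$ be the leading form
of $\Delta$. Comparing terms of degree $n+e$ in Corollary \ref{corup}, we see
that the left side is a nonzero constant multiple of $z_1\cdots z_n\Delta_e$.
This settles the case $e=0$.

If $e>0$, take $M$ as in Theorem \ref{teo1}(c), so that $h^0(M)=n+e$. Choose
the basis of $V$ with $s_1,\dots,s_e\in H^0(M(-\sum q_i))$. These sections
vanish at every $p_i$, so $\Delta_e$ is the determinant whose $i$-th row is
\[
\big(z_is_1'(p_i),\dots,z_is_e'(p_i),\,s_{e+1}(p_i),\dots,s_n(p_i)\big).
\]
It has degree at most one in each variable. Since $p$ is general, the argument
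of Section \ref{secmain} applies to every ordering of the $p_i$, and so every
$c_I$ is nonzero.
\end{proof}

Part (a) below recovers the theorem on secant varieties in
\cite[Section 6.2]{casa}.

\begin{cor}
Let $L\in\Xi$ with $h^0(L)=2n$.

\textnormal{(a)} The projectivization of $C_L\Xi$ contains the span of $n-1$
general points of $\Psi(C)$, but not the span of $n$ general points.

\textnormal{(b)} If $\mult_L\Xi<h^0(L)$, then $C_L\Xi$ is reduced.
\end{cor}

\begin{proof}
(a) The polynomial in Proposition \ref{procone} is not zero, and it vanishes
when $z_n=0$.

(b) The sum in Proposition \ref{procone} has degree at most one in each
variable, so it has no repeated factor. Since $e<n$, each index $i$ is missing
from some $I$, so no $z_i$ divides the sum. Thus $F(\sum z_iv_i)$ is nonzero
and has no repeated factor. A repeated factor of the homogeneous form $F$ would
restrict to one of $F(\sum z_iv_i)$, so $F$ has none.
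\end{proof}

\end{document}
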